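\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[headings]{fullpage}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{twisttheorem}{Twisting Theorem}
\newtheorem*{blocktheorem}{Upper Block Theorem}
\newtheorem*{newtheoremx}{Newform Theorem}
\newtheorem*{localtheorem}{Local Theorem}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\gs}{{\mathfrak g}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\TT}{{\mathcal T}_\chi}
\newcommand{\Wh}{{\mathcal W}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\val}{{\rm val}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Gp}{\Gamma^{\mathrm{para}}}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

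\begin{document}

\title{Quadratic twists of Siegel paramodular forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a primitive quadratic Dirichlet character of conductor $C>1$, and let $N$ be any positive integer. We write the twist by $\chi$ of a paramodular cusp form of level $N$ as a single sum weighted by an explicit genus character, and also as the trace of an explicit Fourier series. We prove that a twisting map given by upper block matrices exists if and only if $p^2\nmid N$ for every prime $p\mid C$. For a newform of any level, we show that the twist vanishes only for Gritsenko lifts, we extract the twisted newform at its exact level, and we give a formula for the Petersson norm of the twist.
\end{abstract}
\maketitle

\section{Introduction}
Let $\chi$ be a primitive quadratic Dirichlet character of conductor $C>1$. Put $e(z)=e^{2\pi iz}$ and $W(\chi)=\sum_{u\bmod C}\chi(u)e(u/C)$. If $f=\sum a_ne(nz)$ is an elliptic cusp form of weight $k$ for $\Gamma_0(N)$, then
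\begin{equation}\label{gl2eq}
\sum_{u \bmod C}\chi(u)\,f|_k\begin{bmatrix}1&u/C\\&1\end{bmatrix}=W(\chi)\sum_{n\geq1}\chi(n)a_ne(nz)
\end{equation}
is a cusp form of level $\mathrm{lcm}(N,C^2)$. No relation between $N$ and $C$ is required. If $f$ is a newform, then \eqref{gl2eq} is a multiple of the twisted newform with its Euler factors at $C$ removed; see \cite{AL}.

The corresponding theory for paramodular forms is due to Johnson-Leung and Roberts. In \cite{JR1} they construct a local twisting operator for every level and conductor, and compute its zeta integral. In \cite{JR2} they pass to Siegel modular forms, assuming that $C=p$ is an odd prime not dividing $N$. Their main theorem writes the twist as fourteen sums of matrices from the Borel subgroup. They also prove that the twist of a newform is a newform with the expected $L$-function, provided that it is not zero. Under the same assumption, \cite{JR3} computes the Fourier coefficients of the twist. It also shows that the twist kills the Maass space of level one, and notes that it does not kill a newform that is generic at $p$.

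Here we remove all assumptions on $N$ and $C$. The Twisting Theorem in Section \ref{mainsec} gives analogues of both sides of \eqref{gl2eq}. On the left, the fourteen sums become one, whose coefficient is the value of $\chi$ on a product of four numbers read off from the matrix. The Upper Block Theorem finds the exact range in which a formula of the kind proved in \cite{JR2} can hold. The matrices can be taken in the Siegel parabolic subgroup when $p^2\nmid N$ for all $p\mid C$. In every other case no such twisting formula exists, whatever the target level. The Newform Theorem extends the $L$-function theorem of \cite{JR2} to all $N$ and $\chi$. In this generality the twist can be an oldform, and we show that its trace to the exact level of the twisted representation is never zero for a nonlift.

The level of the twist and the double coset on which it is supported come from \cite{JR1}. Our description of the coefficient is modelled on the genus characters of \cite{GKZ}. To study vanishing and norms, we identify the local twist with the stable Whittaker integral of Lapid and Mao \cite{LM}; the Gauss sum computation involved is of the kind known as a Birch lemma \cite{KMS}. The absence of upper block formulas for the \emph{Hecke} operators at $p$ when $p^2\mid N$ is discussed in \cite{JRS}.

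\section{Notation}\label{notationsec}
Throughout, $N$ and $k$ are positive integers, $\chi$ and $C$ are as above, $C_0$ is the product of the primes dividing $C$, and
$$
M=\mathrm{lcm}(NC^2,C^4).
$$
We write $\chi=\prod_{p\mid C}\chi_p$ with $\chi_p$ a character of $\Z_p^\times$, and $\bm\chi$ for the associated Hecke character.

Let $J=\sm{}{1_2}{-1_2}{}$ and $\langle x,y\rangle={}^txJy$. Let $\GSp(4)$ be the similitude group of this form, with multiplier $\lambda$. The lattices
$$
\Lambda=\Z e_1+\Z e_2+N\Z e_3+\Z e_4,\qquad \Lambda^*=N^{-1}\Z e_1+\Z e_2+\Z e_3+\Z e_4
$$
are dual to each other. The stabilizer of $\Lambda$ in $\SSp(4,\Q)$ is
$$
\Gp(N)=\SSp(4,\Q)\cap\begin{bmatrix}\Z&\Z&N^{-1}\Z&\Z\\N\Z&\Z&\Z&\Z\\N\Z&N\Z&\Z&N\Z\\N\Z&\Z&\Z&\Z\end{bmatrix}.
$$
The stabilizer of $\Lambda\otimes\Z_\ell$ in $\GSp(4,\Q_\ell)$ is denoted by $K_\ell(N)$, and $K(N)=\prod_\ell K_\ell(N)$. A matrix is \emph{upper block} if its lower left $2\times2$ block vanishes. We put $A(P)=\sm{P}{}{}{{}^tP^{-1}}$ and $U(Q)=\sm{1}{Q}{}{1}$. The lattice $\mathcal Q(N)$ consists of the symmetric $Q$ with $U(Q)\in\Gp(N)$.

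The slash operator is $(F|_kg)(Z)=\lambda(g)^kj(g,Z)^{-k}F(g\langle Z\rangle)$. We write $S_k(N)$ for the space of cusp forms of weight $k$ for $\Gp(N)$. The Hecke operators and the Atkin--Lehner involutions $U_\ell$ are those of \cite{JR2}. Petersson norms are taken with respect to invariant probability measures. Each $F\in S_k(N)$ has an expansion $\sum a(S)e(\tr\,SZ)$ over the set $\mathcal S(N)$ of positive definite matrices
$$
S=\begin{bmatrix}\alpha&\beta\\\beta&\gamma\end{bmatrix},\qquad \alpha\in N\Z,\quad 2\beta,\gamma\in\Z.
$$
We put $a(S)=0$ for other $S$, and $S[P]={}^tPSP$.

We now define the genus character. Given $g\in\SSp(4,\Q)$, consider column vectors $x\in g\Lambda^*$, $y\in g\Lambda$ and row vectors $\rho\in(M\Z,0,\Z,0)$, $\rho'\in(0,\Z,0,\Z)$. Put
\begin{equation}\label{deq}
\begin{gathered}
d_0=N^{-1}\rho y,\qquad d_1=\rho x,\qquad d_2=C^2\rho'x,\\
d_3=C(\rho x\cdot\rho'y-\rho y\cdot\rho'x),\qquad d_4=C^2(x_4y_2-x_2y_4).
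\end{gathered}
\end{equation}
Call $g$ \emph{admissible} if these five numbers are integers for every choice of $x,y,\rho,\rho'$, and $d_1d_2d_3d_4$ is prime to $C$ for some choice. For such a choice put
$$
\omega_\chi(g)=\chi(d_1d_2d_3d_4).
$$
We will see that the value is independent of the choice. If $g$ is not admissible, put $\omega_\chi(g)=0$.

By a \emph{newform} of level $N$ we mean a nonzero $F\in S_k(N)$ that generates an irreducible cuspidal representation $\pi=\otimes\pi_\ell$ whose minimal paramodular level is $N$. Its Euler factors are $L_\ell(s,F)=L(s-k+\frac32,\pi_\ell)$. They are expressed through Hecke eigenvalues in Section 7.5 of \cite{RS}.

In local statements we fix a prime $p\mid C$, and put $\OF=\Z_p$ and $\p=p\Z_p$. We let $n,m,c$ be the $p$-adic valuations of $N,M,C$, and we abbreviate $K_N=K_p(N)$ and $K_M=K_p(M)$. Using $\OF$ and $\chi_p$ in place of $\Z$ and $\chi$, the definition above gives a function $\omega_p$ on $G^1=\{g\in\GSp(4,\Q_p):\lambda(g)\in\OF^\times\}$. For $\xi={}^t(\xi_1,\xi_2)$ and $R=\sm{r_1}{r_2}{r_3}{r_4}$, set
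$$
h(\xi,t)=h(\xi_1,\xi_2,t)=\begin{bmatrix}1&-\xi_2&t&\xi_1\\&1&\xi_1&\\&&1&\\&&\xi_2&1\end{bmatrix},\qquad
\iota(R)=\begin{bmatrix}\det R&&&\\&r_1&&r_2\\&&1&\\&r_3&&r_4\end{bmatrix}.
$$
Then
\begin{equation}\label{heiseq}
h(\xi,t)h(\xi',t')=h(\xi+\xi',t+t'+\xi_1\xi_2'-\xi_2\xi_1'),\qquad \iota(R)h(\xi,t)=h(R\xi,t\det R)\iota(R).
\end{equation}
Put $z(t)=h(0,0,t)$ and $u(w)=\iota(\sm{1}{w}{}{1})$, and let $\bar z(t)$ and $\bar u(w)$ be their transposes. Let $\tau=\diag(C^{-1},C)$, and for $a,b\in\OF^\times$ let
$$
g_{a,b}=h(bC^{-2},aC^{-1},0)\,\iota(\tau).
$$
This is the conjugate of $g_{1,1}$ by $\iota(\diag(b,a))$. The map
\begin{equation}\label{redeq}
\kappa\longmapsto\Big(\sm{\kappa_{11}}{M\kappa_{13}}{\kappa_{31}/M}{\kappa_{33}},\ \sm{\kappa_{22}}{\kappa_{24}}{\kappa_{42}}{\kappa_{44}}\Big)\bmod\p
\end{equation}
is a homomorphism from $K_M$ onto the pairs in $\GL(2,\OF/\p)^2$ with equal determinants. The inverse image $K_M'$ of the upper triangular pairs has index $(p+1)^2$.

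Additive Haar measure gives $\OF$ volume one. Fix a character $\psi$ of $\Q_p$ with kernel $\OF$, and put $\gs=\sum_{a\in(\OF/\p^c)^\times}\chi_p(a)\psi(a/C)$. Then $\gs\bar\gs=p^c$ and $\gs^3=p^c\bar\gs$. Moreover,
\begin{equation}\label{gausseq}
\int_{\OF^\times}\chi_p(a)\psi(ar/C)\,da=\begin{cases}p^{-c}\chi_p(r)\gs&\text{if }r\in\OF^\times,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $(\pi,V)$ be a smooth representation of $\GSp(4,\Q_p)$ on which the center acts trivially. We write $V(j)$ for the vectors fixed by $K_p(p^j)$, and $V(j,\chi)$ for those on which this group acts by $\chi_p\circ\lambda$. Let $\Pi_j$ be the averaging projector onto $V(j,\chi)$. A \emph{Whittaker functional} is a linear form $\Wh$ with $\Wh(\pi(h(\xi,t)u(w))v)=\psi(\xi_2+w)\Wh(v)$. If $\pi$ is irreducible and unitary, with inner product $(\ ,\ )$, put
$$
I(v,v')=\int\big(\pi(h(\xi,t)u(w))v,v'\big)\,\psi(-\xi_2-w)\,d\xi\,dt\,dw.
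$$
The integral is over any sufficiently large compact open subgroup of the maximal unipotent group. We use the following results from Section 2 of \cite{LM}. The value is independent of the subgroup. The form $I$ is zero if $\pi$ is not generic, and is a nonzero multiple of $\Wh(v)\overline{\Wh(v')}$ if $\pi$ has a Whittaker functional $\Wh\neq0$. If $\pi$ is generic and $v$ is a spherical unit vector, then
\begin{equation}\label{LMeq}
I(v,v)=(1-p^{-2})^{-1}(1-p^{-4})^{-1}L(1,\pi,\mathrm{Ad})^{-1},
\end{equation}
where the adjoint $L$-factor has degree ten.

\section{Main results}\label{mainsec}
We state three global theorems, followed by the local theorem on which they rest. Let $\Gamma'$ be the group of $\gamma\in\Gp(M)$ with $MC_0\mid\gamma_{31}$ and $C_0\mid\gamma_{42}$. Its index is $\prod_{p\mid C}(p+1)^2$.

\begin{twisttheorem}
Let $N$ and $k$ be positive integers, and let $\chi$ be a primitive quadratic Dirichlet character of conductor $C>1$. The finite sum
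\begin{equation}\label{twisteq}
\TT(F)=\frac{N}{MC^2}\sum_{g\in\SSp(4,\Q)/\Gp(N)}\omega_\chi(g)\,F|_kg^{-1}
\end{equation}
defines a linear map $\TT:S_k(N)\to S_k(M)$. It is the map of \cite{JR2} when $C$ is an odd prime not dividing $N$.
\begin{enumerate}
\item For every prime $\ell\nmid C$,
\begin{gather*}
T(1,1,\ell,\ell)\TT=\chi(\ell)\TT T(1,1,\ell,\ell),\qquad T(1,\ell,\ell,\ell^2)\TT=\TT T(1,\ell,\ell,\ell^2),\\
\TT(F)|_kU_\ell=\chi(\ell)^{\val_\ell(N)}\TT(F|_kU_\ell).
\end{gather*}
\item Let $F\in S_k(N)$ have Fourier coefficients $a(S)$, and put
$$
a^\chi(S)=\chi(2\beta)\sum_{b\bmod C}\chi(b)\,a\big(S[\sm{1}{-b/C}{}{C}]\big),\qquad
F^\flat=W(\chi)C^{1-k}\!\!\sum_{S\in\mathcal S(M)}\!\!a^\chi(S)e(\tr\,SZ).
$$
Then $F^\flat$ is the part of the Fourier series of $\TT(F)$ with $\gcd(2\beta,C)=1$. It is invariant under $\Gamma'$, and
\begin{equation}\label{flateq}
\TT(F)=C_0^{-2}\sum_{\gamma\in\Gamma'\backslash\Gp(M)}F^\flat|_k\gamma.
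\end{equation}
\end{enumerate}
\end{twisttheorem}

\noindent This is proved in Section \ref{twistsec}. For an odd prime $C\nmid N$, the expression $a^\chi(S)$ is case (i) of the main theorem of \cite{JR3}.

The next theorem decides when the whole twist can be written with upper block matrices, so that every Fourier coefficient can be read off directly.

\begin{blocktheorem}
Let $N$ and $\chi$ be as above.
\begin{enumerate}
\item Assume that $p^2\nmid N$ for every prime $p\mid C$. Then
$$
\TT(F)=\frac{N}{MC^2}\sum_{P,Q}\omega_\chi(A(P)U(Q))\,F|_kU(-Q)A(P^{-1}),
$$
where $P$ runs over representatives for $\GL(2,\Q)^+/\Gamma_0(N)$, and $Q$ over the rational symmetric matrices modulo $\mathcal Q(N)$. Thus, for every $S$, the $S$-th coefficient of $\TT(F)$ is the finite sum
\begin{equation}\label{allcoeffeq}
\frac{N}{MC^2}\sum_P\det(P)^{-k}a(S[P])\sum_Q\omega_\chi(A(P)U(Q))\,e(-\tr\,S[P]Q).
\end{equation}
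\item Assume that $p^2\mid N$ for some prime $p\mid C$. Let $M'$ be any positive integer, and let $\mathcal X$ be a finite formal linear combination of upper block elements of $\GSp(4,\Q)^+$. Suppose that, for every $k$, the map $F\mapsto F|_k\mathcal X$ sends $S_k(N)$ into $S_k(M')$ and satisfies
$$
T(1,1,\ell,\ell)(F|_k\mathcal X)=\chi(\ell)\,(T(1,1,\ell,\ell)F)|_k\mathcal X
$$
for all primes $\ell$ outside a fixed finite set. Then this map is zero for every $k$.
\end{enumerate}
\end{blocktheorem}

\noindent This is proved in Section \ref{blocksec}.

For $G\in S_k(M)$ and $M'\mid M$, let $\mathrm{Tr}_{M'}G\in S_k(M')$ be the sum of the $G|_k\gamma$, where $\gamma$ runs over $(\Gp(M)\cap\Gp(M'))\backslash\Gp(M')$.

\begin{newtheoremx}
Let $F\in S_k(N)$ be a newform with representation $\pi$. Then $\TT(F)\neq0$ if and only if $\pi_p$ is generic for all $p\mid C$, and this holds if and only if $F$ is not a Gritsenko lift. Assume that it holds, and let $N_\chi$ be the minimal paramodular level of $\bm\chi\otimes\pi$.
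\begin{enumerate}
\item $N_\chi$ divides $M$. If $M'\mid M$ and $M/M'$ divides a power of $C$, then $\mathrm{Tr}_{M'}\TT(F)\neq0$ if and only if $N_\chi\mid M'$. The form $\mathrm{Tr}_{N_\chi}\TT(F)$ is a newform with representation $\bm\chi\otimes\pi$.
\item A nonzero multiple $F_\chi=\sum b(S)e(\tr\,SZ)$ of this newform has the following property. Write $\prod_{p\mid C}L_p(s,F_\chi)^{-1}=\sum_d\nu(d)d^{-s}$. Then, for all $S\in\mathcal S(M)$ with $\gcd(2\beta,C)=1$,
$$
\sum_d\nu(d)\,d^{1-k}\,b\big(\sm{\alpha/d}{\beta}{\beta}{d\gamma}\big)=a^\chi(S).
$$
\item If $p^2\nmid N$ for all $p\mid C$, then $N_\chi=M$, so that $\TT(F)$ is itself a newform. At each $p\mid C$ its Euler factor and its Atkin--Lehner eigenvalue are $1$.
\item Let $v_p$ be a local newform of norm one in $\pi_p$. Then
$$
\frac{\|\TT(F)\|^2}{\|F\|^2}=\prod_{p\mid C}p^{\val_p(C/M)}(1-p^{-2})^2I(v_p,v_p).
$$
If $\gcd(N,C)=1$, this equals $C^{-3}\prod_{p\mid C}(1+p^{-2})^{-1}L(1,\pi_p,\mathrm{Ad})^{-1}$.
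\end{enumerate}
\end{newtheoremx}

\noindent This is proved in Section \ref{newsec}. Part (2) is the paramodular version of the removal of Euler factors in \eqref{gl2eq}. Together with \eqref{flateq}, the theorem shows that a newform is a Gritsenko lift if and only if $a^\chi(S)=0$ for all $S\in\mathcal S(M)$, for any one $\chi$. The statements about Gritsenko lifts use \cite{S1,S2}, and hence Arthur's classification; the others do not. We do not evaluate the inner sum in \eqref{allcoeffeq} for general $S$, nor $I(v_p,v_p)$ for $p\mid N$.

\begin{localtheorem}
Let $p\mid C$, and let $(\pi,V)$ be a smooth representation of $\GSp(4,\Q_p)$ on which the center acts trivially. The function $\omega_p$ is well defined and has compact support. For $v\in V(n)$ put
$$
T_pv=p^{n-m-2c}\sum_{g\in G^1/K_N}\omega_p(g)\pi(g)v.
$$
\begin{enumerate}
\item $T_pv=p^{3c}(1-p^{-2})^2\,\Pi_m\pi(g_{1,1})v$. In particular, $T_pv\in V(m,\chi)$.
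\item With $dQ$ the Haar probability measure, put
$$
T_p^\flat v=p^c\sum_{a,b\in(\OF/\p^c)^\times}\chi_p(ab)\int_{\mathcal Q(M)\otimes\OF}\pi\Big(U\big(Q+\sm{}{a/C}{a/C}{}\big)A\big(\sm{1}{b/C}{}{C}\big)\Big)v\,dQ.
$$
Then $T_pv-T_p^\flat v$ is fixed by $h(\epsilon,0,0)$ for all $\epsilon\in\p^{-1}$. The group $K_M'$ acts on $T_p^\flat v$ by $\chi_p\circ\lambda$, and $(p+1)^2\Pi_mT_p^\flat v=p^2T_pv$.
\item For a Whittaker functional $\Wh$ and $t\in\Q_p^\times$, the number $\Wh(\pi(\diag(t,t,1,1))T_pv)$ equals $\bar\gs\chi_p(t)\Wh(v)$ if $t\in\OF^\times$, and is zero otherwise.
\item If $\pi$ is irreducible and unitary, then $(T_pv,v')=p^{-m}(1-p^{-2})^2\,\bar\gs\,I(v,v')$ for all $v'\in V(m,\chi)$.
\end{enumerate}
\end{localtheorem}

\noindent This is proved in Section \ref{localsec}. By (1), $T_p$ is a nonzero multiple of the operator of \cite{JR1}. Part (3) is the zeta integral computed there, which we rederive in our normalization.

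As an example, let $N=1$ and $C=p$, let $a,b,r\in\OF^\times$, and take
$$
g=A(\diag(p^{-2},1))\,U\big(p^{-2}\sm{b(1-rp)}{a}{a}{a^2/b}\big).
$$
The choice $x=ge_3$, $y=ge_4$, $\rho=(p^4,0,0,0)$, $\rho'=(0,1,0,0)$ gives $(d_1,d_2,d_3,d_4)\equiv(b,a,-a^2r,-a)$ modulo $p$. So $\omega_p(g)=\chi_p(br)$, which is the weight in the sixth sum of \cite{JR2}.\footnote{For the tenth sum we obtain $\chi(-b)$. This agrees with the lemma of \cite{JR2} from which that sum is derived; the final formula in the arXiv version prints $\chi(b)$.}

\section{Automorphic forms}\label{autosec}
We say that a function $\Phi$ on $\GSp(4,\Q)\backslash\GSp(4,\A)$ \emph{restricts to} $F$ if $\Phi(g)=(F|_kg)(i1_2)$ for $g\in\GSp(4,\R)^+$. For $F\in S_k(N)$, let $\Phi_F$ be the unique $K(N)$-invariant function that restricts to $F$. We use the following standard facts; see Sections 4 and 6 of \cite{JR2}.
\begin{enumerate}
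\item[(A1)] If $\Phi$ restricts to $F$ and $g\in\GSp(4,\Q)^+$, then the right translate of $\Phi$ by the finite part of $g$ restricts to $F|_kg^{-1}$.
\item[(A2)] Let $\bm\chi'$ be a quadratic Hecke character. Suppose that $\Phi$ is a linear combination of right translates of $\Phi_F$ by finite adelic elements, and that $K(M')$ acts on $\Phi$ by $\bm\chi'\circ\lambda$. Then $\Phi$ restricts to some $G\in S_k(M')$, and $\Phi_G=(\bm\chi'\circ\lambda)\Phi$.
\item[(A3)] Up to normalizing powers of $\ell$, the operators $T(1,1,\ell,\ell)$, $T(1,\ell,\ell,\ell^2)$ and $U_\ell$ act on $\Phi_F$ as sums of right translations by elements of $\GSp(4,\Q_\ell)$. These elements depend only on $\val_\ell(N)$, and their multipliers have valuations $1$, $2$ and $\val_\ell(N)$, respectively.
\end{enumerate}

\begin{lemma}\label{adeliclemma}
The function $\omega_\chi$ is well defined, and the sum \eqref{twisteq} is finite. We have $\TT(F)\in S_k(M)$ and
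$$
\Phi_{\TT(F)}=(\bm\chi\circ\lambda)\cdot\Big(\prod_{p\mid C}T_p\Big)\Phi_F.
$$
\end{lemma}
\begin{proof}
The numbers \eqref{deq} are multilinear in the vectors involved, so their integrality is a local condition. Let $\ell\nmid C$. Then $M/N$ is an $\ell$-adic unit, and the integrality of $d_0$ and $d_2$ at $\ell$ gives $g\Lambda\subset\Lambda\otimes\Z_\ell$. Hence $g\in K_\ell(N)$. Conversely, all the $d_i$ are integral at $\ell$ if $g\in K_\ell(N)$. By the Chinese remainder theorem, $\omega_\chi(g)=\prod_{p\mid C}\omega_p(g)$ if $g\in K_\ell(N)$ for all $\ell\nmid C$, and $\omega_\chi(g)=0$ otherwise.

By strong approximation, the cosets $g\Gp(N)$ with $g\in K_\ell(N)$ for all $\ell\nmid C$ correspond bijectively to the product over $p\mid C$ of the sets $G^1/K_p(N)$. Also $\prod_{p\mid C}p^{n-m-2c}=N/(MC^2)$. Thus, by (A1), $(\prod T_p)\Phi_F$ restricts to $\TT(F)$. Now apply (A2) and part (1) of the Local Theorem.
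\end{proof}

\section{Proof of the Twisting Theorem}\label{twistsec}
\begin{proof}[Proof of the Twisting Theorem]
The first assertion is part of Lemma \ref{adeliclemma}. Let $C=p$ be an odd prime not dividing $N$. The local operator used in \cite{JR2} takes values in $V(4,\chi)$ and is given by the terms (P1)--(P4) there. After interchanging the last two coordinates, it is an integral of vectors $\chi_p(ab)\pi(\kappa g_{a,b})v$, with $\kappa\in K_M$ and $\lambda(\kappa)=1$, against a measure of total mass $p^3(1-p^{-2})^2$. Applying $\Pi_4$ shows that it equals $T_p$. Hence the two global maps agree.

Part (1) follows from Lemma \ref{adeliclemma} and (A3). Indeed, a translation by $g\in\GSp(4,\Q_\ell)$ commutes with each $T_p$, and multiplies $\bm\chi\circ\lambda$ by $\chi(\ell)^{\val_\ell(\lambda(g))}$.

For (2), put $P_b=\sm{1}{b/C}{}{C}$. For integers $a$ and $b$, the matrix $U(\sm{}{a/C}{a/C}{})A(P_b)$ lies in $K_\ell(N)$ for $\ell\nmid C$. Slashing $F$ by its inverse gives a series whose $S$-th coefficient is $C^{-k}e(-2\beta a/C)\,a(S[P_b])$. The integrals over $Q$ retain exactly the terms with $S\in\mathcal S(M)$. By the Chinese remainder theorem, $(\prod T_p^\flat)\Phi_F$ therefore restricts to the series over $\mathcal S(M)$ with coefficients
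$$
C^{1-k}W(\chi)\chi(-2\beta)\sum_{b\bmod C}\chi(b)\,a(S[P_b]).
$$
Replacing $b$ by $-b$, we see that this series is $F^\flat$.

Now write $T_p=T_p^\flat+(T_p-T_p^\flat)$ and expand $(\prod T_p)\Phi_F$. Every term except $(\prod T_p^\flat)\Phi_F$ is fixed by $h(\p^{-1},0,0)$ at some $p\mid C$. Its Fourier series thus involves only indices with $p\mid2\beta$. This proves the first claim in (2). Finally, strong approximation identifies $\Gp(M)/\Gamma'$ with $\prod_{p\mid C}K_M/K_M'$. The invariance of $F^\flat$ and \eqref{flateq} then follow from part (2) of the Local Theorem and (A1).
\end{proof}

\section{Proof of the Upper Block Theorem}\label{blocksec}
Let $\mathbf P$ be the group of upper block elements of $\GSp(4)$. The obstruction in part (2) is the following lemma, which is proved in Section \ref{lemmasec}.

\begin{lemma}\label{obstructionlemma}
Assume that $p^2\mid N$. Let $M'$ be a positive integer, and let $g\in\GSp(4,\Q_p)$ satisfy $K_p(M')g\subset\mathbf P(\Q_p)K_N$. Then $\lambda(K_p(M')\cap gK_Ng^{-1})=\OF^\times$.
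\end{lemma}

\begin{proof}[Proof of the Upper Block Theorem]
(1) If $p^2\nmid N$, then $\GSp(4,\Q_p)=\mathbf P(\Q_p)K_p(N)$ by Section 5.1 of \cite{RS}. So every admissible $g$ lies in $\mathbf P(\A_f)K(N)$, and we may take both factors to have multiplier one. The group $\GL(2,\A_f)$ is the product of $\GL(2,\Q)^+$ and the adelic $\Gamma_0(N)$, and $\Q$ is dense in $\A_f$. Hence $g\in A(P)U(Q)\Gp(N)$ for exactly one pair $(P,Q)$ in the stated ranges. Both formulas now follow from \eqref{twisteq}.

(2) Let $\mathcal V$ be the complex vector space with basis
$$
\GSp(4,\Q)^+/\Q^\times\Gp(N)=\GSp(4,\A_f)/\A_f^\times K(N).
$$
An element $\sum c_i[g_i]$ with $g_i\in\GSp(4,\Q)^+$ defines the operator $F\mapsto\sum c_iF|_kg_i^{-1}$.

We claim that an element whose operator vanishes for all $k$ is zero. The maps $F\mapsto F|_kg_i^{-1}$ are multiplicative on the semigroup of nonzero cusp forms of level $N$ and all weights. They take values in the field of meromorphic functions on the Siegel upper half space. Quotients of cusp forms of equal weight separate generic $\Gp(N)$-orbits, so distinct cosets give distinct maps. The claim follows from Dedekind's theorem on the independence of characters.

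Let $v\in\mathcal V$ correspond to $\mathcal X$. By the claim, $v$ is fixed by $\Gp(M')$. By strong approximation it is fixed by $K(M')\cap\SSp(4,\A_f)$. So $v=\sum v_{\chi'}$ is a finite sum over primitive Dirichlet characters with $\chi'^2=1$, where $K(M')$ acts on $v_{\chi'}$ by $\bm\chi'\circ\lambda$. By (A2) and (A3), the operator of $v_{\chi'}$ satisfies the commutation relation with $\chi'$ in place of $\chi$, for almost all $\ell$. The hypothesis therefore says that, for almost all $\ell$, the operator of
$$
v_\ell=\sum_{\chi'}(\chi'(\ell)-\chi(\ell))v_{\chi'}
$$
kills the image of $T(1,1,\ell,\ell)$ in every weight. For large $\ell$, all cosets occurring in the $v_{\chi'}$ have trivial $\ell$-component. Up to the factor $\ell^{k-3}$, the composite operator then corresponds to the tensor product of $v_\ell$ with a double coset at $\ell$. The claim gives $v_\ell=0$. By Dirichlet's theorem, $v=v_\chi$.

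The support of $v$ is stable under $K_p(M')$, and its elements have $p$-component in $\mathbf P(\Q_p)K_N$. By Lemma \ref{obstructionlemma}, each coset in the support is fixed by some $\kappa\in K_p(M')$ with $\chi_p(\lambda(\kappa))=-1$. Its coefficient thus equals its own negative, and $v=0$.
\end{proof}

\section{Proof of the Newform Theorem}\label{newsec}
We recall some results from Sections 3.2, 4.1 and 7.5 of \cite{RS}. Let $(\pi,V)$ be a generic irreducible representation of $\GSp(4,\Q_p)$ with trivial central character. There is a least $j=N_\pi$ with $V(j)\neq0$, and this space is spanned by one vector $v_\pi$. On $V(j)$ the commuting level raising operators are
\begin{gather*}
\eta=\pi(\diag(p^{-1},1,p,1)),\qquad\theta'=\eta+\sum_{r\bmod p}\pi(z(rp^{-j-1})),\\
\theta=\pi(\diag(1,1,p,p))+\sum_{r\bmod p}\pi(u(r)\,\diag(1,p,p,1)).
\end{gather*}
The space $V(N_\pi+\delta)$ is spanned by the vectors $\theta^i\theta'^j\eta^rv_\pi$ with $i+j+2r=\delta$. The zeta integral of a paramodular vector is
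$$
Z(s,v)=\int_{\Q_p^\times}\Wh(\pi(\diag(t,t,1,1))v)\,|t|^{s-3/2}\,d^\times t.
$$
The operators $\theta,\theta',\eta$ multiply it by $p^{3/2-s}$, $p$, $0$, respectively, and $Z(s,v_\pi)$ is a nonzero multiple of $L(s,\pi)$. In particular, $\Wh(\theta'^jv_\pi)\neq0$ for $j\geq0$.

We also need the following lemma, which is proved in Section \ref{lemmasec}.

\begin{lemma}\label{tracelemma}
If $0\leq m'<m$ and $v'\in V(m',\chi)$, then $\Wh(\Pi_mv')=\frac{p}{p+1}\Wh(v')$.
\end{lemma}

\begin{proof}[Proof of the Newform Theorem]
The function $\Phi_F$ is a pure tensor whose component at $p$ is a local newform $v_p$. By Lemma \ref{adeliclemma}, $\Phi_{\TT(F)}$ is the pure tensor in $\pi'=\bm\chi\otimes\pi$ obtained by replacing $v_p$ with $T_pv_p$ for $p\mid C$. Here $V(j,\chi)$ is the space of paramodular vectors of level $p^j$ for $\pi'_p$.

If $\pi_p$ is not generic, then $T_pv_p=0$ by part (4) of the Local Theorem. If it is generic, then $\Wh(T_pv_p)=\bar\gs\Wh(v_p)\neq0$ by part (3). This proves the first equivalence. For the second we quote \cite{S1,S2}: a paramodular newform is either of general type or a Gritsenko lift. In the first case all of its finite components are generic, and in the second case none is.

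(1) We have $N_\chi\mid M$ because $\TT(F)\neq0$. The two numbers agree at primes not dividing $C$, since unramified twists preserve the level. Put $m'=\val_p(M')$. Up to a positive factor, the trace replaces $T_pv_p$ by $\Pi_{m'}T_pv_p$ for each $p\mid C$. If $m'<\val_p(N_\chi)$, this vector lies in $V(m',\chi)=0$. Otherwise, there is $v'\in V(m',\chi)$ with $\Wh(v')\neq0$. By part (4) of the Local Theorem,
$$
(\Pi_{m'}T_pv_p,v')=(T_pv_p,v')=(T_pv_p,\Pi_mv')
$$
is a nonzero multiple of $\Wh(v_p)\overline{\Wh(\Pi_mv')}$. This is nonzero, trivially if $m'=m$ and by Lemma \ref{tracelemma} if $m'<m$. For $M'=N_\chi$ we obtain a nonzero vector of minimal level in $\pi'$, that is, a newform.

(2) Let $v'_p$ be the local newform of $\pi'_p$, let $\delta=\val_p(M/N_\chi)$, and write
$$
T_pv_p=\sum_{i+j+2r=\delta}c_{i,j,r}\,\theta^i\theta'^j\eta^rv'_p,
$$
where the operators are those of $\pi_p'$. By part (3) of the Local Theorem, the zeta integral of $T_pv_p$ for $\pi'_p$ is a nonzero constant. So $\sum_ic_{i,\delta-i,0}\,p^{i(1/2-s)}$ is a nonzero multiple of
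$$
L(s,\pi'_p)^{-1}=\sum_i\nu(p^i)p^{i(1-k)}p^{i(1/2-s)}.
$$
Now let $G$ be a paramodular form with coefficients $b(S)$, and let $S$ be an index for the raised level with $p\nmid2\beta$. By (A1), the $S$-th coefficients of $\eta G$, $\theta'G$ and $\theta G$ are
$$
0,\qquad p\,b(S),\qquad p\,b\big(\sm{\alpha/p}{\beta}{\beta}{p\gamma}\big),
$$
respectively. Apply this at each $p\mid C$, and compare with part (2) of the Twisting Theorem. This gives the identity up to a nonzero constant, which we absorb into $F_\chi$.

(3) By the tables in Appendix A of \cite{RS}, a generic representation of level $1$ or $p$ is of type I or IIa with unramified inducing characters. By the same tables, its twist by a quadratic character of conductor $p^c>1$ has level $p^{4c}=p^m$, $L$-factor $1$, and Atkin--Lehner eigenvalue $1$.

(4) Part (3) of the Local Theorem gives $I(v_p,T_pv_p)=\gs\,I(v_p,v_p)$. Part (4) then gives
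$$
(T_pv_p,T_pv_p)=p^{c-m}(1-p^{-2})^2I(v_p,v_p).
$$
Take the product over $p\mid C$. If $p\nmid N$, then $m=4c$ and \eqref{LMeq} applies.
\end{proof}

\section{Proof of the Local Theorem}\label{localsec}
From now on $\Lambda$ and $\Lambda^*$ denote the lattices over $\OF$. For vectors $x,y$ we write $x_{ij}=x_iy_j-x_jy_i$, and for vectors $X,Y$ we write $X_{ij}=X_iY_j-X_jY_i$. Let $\DD=K_Mg_{1,1}K_N$. Let $\DD^\circ$ be the set of $g\in\DD$ such that $Cx_{32}$ is a unit for some $x\in g\Lambda^*$ and $y\in g\Lambda$. Let $B$ be the compact group of all
$$
z(t)\,\iota(\sm{b}{}{s}{a}),\qquad t\in M^{-1}\OF,\quad s\in\OF,\quad a,b\in\OF^\times.
$$
The proof rests on three lemmas. The first recognizes $\DD$ by the conditions \eqref{deq}, which takes the place of computing Iwasawa decompositions. The second isolates the part of $\DD$ seen by Whittaker functionals. The third reduces the integral $I$ to one double coset.

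\begin{lemma}\label{supportlemma}
An element of $G^1$ is admissible if and only if it lies in $\DD$. For $\kappa\in K_M$, $\kappa'\in K_N$ and $a,b\in\OF^\times$, every permitted choice in the definition gives $\omega_p(\kappa g_{a,b}\kappa')=\chi_p(\lambda(\kappa)ab)$.
\end{lemma}

\begin{lemma}\label{celllemma}
\begin{enumerate}
\item For $\kappa\in K_M$, we have $\kappa g_{1,1}\in\DD^\circ$ if and only if $\kappa_{33}\kappa_{22}\in\OF^\times$.
\item $\DD^\circ=Bg_{1,1}K_N$, and $\DD^\circ/K_N$ has $p^{m-n+5c}(1-p^{-1})^2$ elements.
\item For $\epsilon\in\p^{-1}$, left multiplication by $h(0,\epsilon,0)$ preserves $\DD\setminus\DD^\circ$ and the values of $\omega_p$ on this set.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{birchlemma}
Let $\varphi$ be a function on $\GSp(4,\Q_p)$ with $\varphi(\kappa g\kappa')=\chi_p(\lambda(\kappa))\varphi(g)$ for $\kappa\in K_M$ and $\kappa'\in K_N$. For $j\geq m$,
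$$
\int\varphi(h(\xi,t)u(w))\,\psi(-\xi_2-w)\,d\xi\,dt\,dw=p^{m+c}\,\bar\gs^{\,3}\varphi(g_{1,1}),
$$
where the integral is over the group defined by $\xi_2,w\in\p^{-j}$, $\xi_1\in\p^{-2j}$, $t\in\p^{-3j}$.
\end{lemma}

\begin{proof}[Proof of the Local Theorem]
By Lemma \ref{supportlemma}, $\omega_p$ is well defined with support $\DD$, and $T_pv\in V(m,\chi)$. Moreover,
\begin{equation}\label{projeq}
\omega_p(g)\,\Pi_m\pi(g)v=\Pi_m\pi(g_{1,1})v\qquad\text{for }g\in\DD.
\end{equation}
By \eqref{redeq} and Lemma \ref{celllemma}(1), $\DD^\circ$ contains a proportion $p^2/(p+1)^2$ of the cosets in $\DD/K_N$. So $\DD/K_N$ has $p^{m-n+5c}(1-p^{-2})^2$ elements, and \eqref{projeq} proves (1).

Let $T^\circ v$ be the part of the sum defining $T_pv$ that is taken over $\DD^\circ$. By Lemma \ref{celllemma}(2),
\begin{equation}\label{circeq}
T^\circ v=p^{3c}\int_\OF\int_\OF\int_{\OF^\times}\int_{\OF^\times}\chi_p(ab)\,\pi(z(r/M)\bar u(s)g_{a,b})v\,da\,db\,ds\,dr.
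\end{equation}
By Lemma \ref{celllemma}(3), $T_pv-T^\circ v$ is fixed by $h(0,\p^{-1},0)$.

To prove (2), let $\sigma=\iota(\sm{}{1}{-1}{})$. It fixes $v$ and $T_pv$. It conjugates $\bar u(s)$ to $u(-s)$ and $h(0,\epsilon,0)$ to $h(\epsilon,0,0)$. By \eqref{heiseq},
$$
\sigma g_{a,b}\sigma^{-1}=z(abC^{-3})\,U\big(\sm{}{a/C}{a/C}{}\big)A\big(\sm{1}{b/C}{}{C}\big).
$$
The first factor is absorbed by the integral over $r$, and the coset of the last factor modulo $K_N$ depends only on $b$ modulo $\p^c$. Hence $\pi(\sigma)T^\circ v=T_p^\flat v$, and the first assertion of (2) follows. The vector $T^\flat_pv$ is the part of the sum taken over $\sigma\DD^\circ$. This set consists of the cosets $\kappa g_{1,1}K_N$ with $\kappa_{33}\kappa_{42}\in\OF^\times$, so it is stable under $K_M'$. Together with \eqref{projeq}, this proves the rest of (2).

To prove (3), put $\Wh_t=\Wh\circ\pi(\diag(t,t,1,1))$. This functional transforms under $h(\xi,\ast)u(w)$ by $\psi(\xi_2+tw)$, so it kills $T_pv-T^\circ v$. By \eqref{circeq} and \eqref{gausseq},
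\begin{align*}
\Wh_t(T_pv)&=p^{3c}\int_\OF\int_{\OF^\times}\int_{\OF^\times}\chi_p(ab)\,\psi(aC^{-1}+sbC^{-2})\,\Wh_t(\pi(\bar u(s)\iota(\tau))v)\,da\,db\,ds\\
&=p^c\gs^2\int_{C\OF^\times}\chi_p(s/C)\,\Wh_t(\pi(\bar u(s)\iota(\tau))v)\,ds.
\end{align*}
For $s\in C\OF^\times$ we have $\bar u(s)\iota(\tau)\in u(1/s)\,\iota(\SL(2,\OF))$, so the last value of $\Wh_t$ is $\psi(t/s)\Wh_t(v)$. By \eqref{gausseq} again, the result is zero unless $t\in\OF^\times$. In that case it is $p^{-c}\gs^3\chi_p(t)\Wh(v)=\bar\gs\chi_p(t)\Wh(v)$.

For (4), apply Lemma \ref{birchlemma} to $\varphi(g)=(\pi(g)v,v')$. This gives $I(v,v')=p^{m+2c}\gs\,\varphi(g_{1,1})$. By (1), $(T_pv,v')=p^{3c}(1-p^{-2})^2\varphi(g_{1,1})$. Since $p^c/\gs=\bar\gs$, part (4) follows.
\end{proof}

\section{Proofs of the local lemmas}\label{lemmasec}
We use repeatedly that $C^4\mid M$ and $NC^2\mid M$. Put $W_1=\Q_pe_1+\Q_pe_3$ and $W_2=\Q_pe_2+\Q_pe_4$. For a positive integer $D$, let $\sigma_D\in K_p(D)$ act on $W_1$ by $\sm{}{1/D}{-D}{}$ and trivially on $W_2$.

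\begin{proof}[Proof of Lemma \ref{supportlemma}]
The definition is plainly invariant under right multiplication by $K_N$. Let $x=g_{a,b}X$ and $y=g_{a,b}Y$, with $X\in\Lambda^*$ and $Y\in\Lambda$. Then
$$
x={}^t(X_1-aC^{-2}X_2+bC^{-1}X_4,\ \ C^{-1}X_2+bC^{-2}X_3,\ \ X_3,\ \ aC^{-1}X_3+CX_4),
$$
and similarly for $y$. Thus $Mx_i,My_i\in C^2\OF$ and $My_i\in N\OF$ for all $i$, and $y_3\in N\OF$. Also
$$
x_{32}=C^{-1}X_{32},\qquad x_{34}=CX_{34},\qquad x_{42}=aC^{-2}X_{32}+bC^{-1}X_{43}+X_{42}.
$$
Take row vectors $r\in(M\OF,M\OF,\OF,M\OF)$ and $r',r''\in(M\OF,\OF,\OF,\OF)$. It follows that $ry\in N\OF$ and that, modulo $C\OF$,
\begin{equation}\label{congeq}
\begin{gathered}
rx\equiv r_3X_3,\qquad C^2r'x\equiv br_2'X_3,\qquad C(rx\cdot r'y-ry\cdot r'x)\equiv r_3r'_2X_{32},\\
C^2(r''x\cdot r'y-r''y\cdot r'x)\equiv a(r''_4r'_2-r''_2r'_4)X_{32}.
\end{gathered}
\end{equation}
Now let $g=\kappa g_{a,b}$. Use the first line with $r=\rho\kappa$ and $r'=\rho'\kappa$. Use the second line with $r'$ and $r''$ the second and fourth rows of $\kappa$, noting that $\kappa_{22}\kappa_{44}-\kappa_{24}\kappa_{42}\equiv\lambda(\kappa)$ modulo $M\OF$. We find that all the $d_i$ are integral, and that
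$$
d_1d_2d_3d_4\equiv\lambda(\kappa)ab\,\big((\rho\kappa)_3\,(\rho'\kappa)_2\,X_3X_{32}\big)^2\pmod{C\OF}.
$$
The two matrices in \eqref{redeq} are invertible, so the square is a unit for some choice. This proves that $g$ is admissible and gives the value of $\omega_p$.

Conversely, let $g\in G^1$ be admissible, and fix a choice for which $d_1,\dots,d_4$ are units. Admissibility is preserved under left multiplication by elements of $K_M$ that stabilize $W_1$ and $W_2$. The vector $\rho$ is primitive in its lattice, so we may assume that $\rho=(0,0,1,0)$.

The third row $r$ of $g$ then satisfies $r\Lambda\subset N\OF$ and $r\Lambda^*=\OF$. Such an $r$ is the third row of an element of $K_N$. For $n=0$ this is the transitivity of $K_N$ on primitive vectors. For $n>0$ we have $r\in(N\OF,N\OF,\OF,N\OF)$, and after multiplying by $\sigma_N$ if necessary, $r_3$ is a unit. Then $r/r_3$ is the third row of some ${}^th(\xi,t)\in K_N$.

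We may therefore assume that $r=(0,0,1,0)$, that is, $g=h(\xi,t)\iota(R)$ with $\det R\in\OF^\times$. Writing $x=gX$ and $y=gY$, we have $x_3=X_3$ and ${}^t(x_2,x_4)=R\,{}^t(X_2,X_4)+X_3\xi$. The conditions on $d_3$ show that $CR$ is integral and has a unit entry. After multiplying $g$ on both sides by elements of $\iota(\GL(2,\OF))$, we may assume that $R=\tau$.

The integrality of $d_2$ gives $C^2\xi\in\OF^2$. Then $d_4\equiv C\xi_2X_{32}$ modulo $C\OF$, so $a=C\xi_2$ is a unit. Next, $d_2\equiv\rho_2'C^2\xi_1X_3$, so $b=C^2\xi_1$ is a unit. Finally, the integrality of $d_1$ at $x=ge_3$ gives $Mt\in\OF$. Thus $g=z(t)g_{a,b}\in\DD$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{celllemma}]
Part (1) is the third congruence of \eqref{congeq}, with $r$ and $r'$ the third and second rows of $\kappa$.

(2) By (1), $Bg_{1,1}K_N\subset\DD^\circ$. Conversely, for $g\in\DD^\circ$ the numbers $d_1,\dots,d_4$ can be made units with $\rho=(0,0,1,0)$. The preceding proof then shows that $g\in z(t)\iota(R)g_{1,1}K_N$, with $t\in M^{-1}\OF$ and $R\in\GL(2,\OF)$. By (1) the upper left entry of $R$ is a unit. So $R$ is a lower triangular matrix times $\sm{1}{w}{}{1}$, with $w\in\OF$. Since $u(w)g_{1,1}=g_{1,1+Cw}\,u(C^2w)$, we get $g\in Bg_{1,1}K_N$.

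To count the cosets, let $\xi={}^t(C^{-2},C^{-1})$ and $R=\sm{b}{}{s}{a}$. By \eqref{heiseq},
$$
g_{1,1}^{-1}z(t)\iota(R)g_{1,1}=h\big(\tau^{-1}(R\xi-\xi),\,t+t_R\big)\,\iota(\tau^{-1}R\tau),
$$
where $t_R\in C^{-4}\OF\subset M^{-1}\OF$ depends only on $R$. This element lies in $K_N$ exactly when
$$
s\in C^2\OF,\qquad b\in1+C\OF,\qquad a\in1-sC^{-1}+C^2\OF,\qquad t\in-t_R+N^{-1}\OF.
$$
So the stabilizer of $g_{1,1}K_N$ in $B$ has index $p^{2c}\cdot p^c(1-p^{-1})\cdot p^{2c}(1-p^{-1})\cdot p^{m-n}$.

(3) Let $g\in\DD\setminus\DD^\circ$, so that $Cx_{32}\in\p$ for all $x\in g\Lambda^*$ and $y\in g\Lambda$. The matrix $h(0,\epsilon,0)$ replaces $x_1$ by $x_1-\epsilon x_2$ and $x_4$ by $x_4+\epsilon x_3$, and does the same to $y$. We examine the change in each $d_i$.

The number $d_0$ changes by an integral multiple of $\epsilon MN^{-1}y_2$. This is integral if $p\nmid N$, because $C^4\mid M$. If $p\mid N$, the second congruence of \eqref{congeq}, applied to $y$, gives $C^2y_2\in\p$, and the change is again integral.

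The numbers $d_1$, $d_2$ and $d_4$ change by integral multiples of $\epsilon Mx_2$, $\epsilon C^2x_3$ and $\epsilon C^2x_{32}$, respectively. All three lie in $C\OF$.

The minors $x_{32}$, $x_{34}$ and $x_{12}$ are unchanged. So $d_3$ changes by an integral multiple of $CM(\epsilon x_{13}-\epsilon x_{24}-\epsilon^2x_{23})$. Here $x_{24}\in C^{-2}\OF$, $x_{23}\in C^{-1}\OF$ and $x_{13}+x_{24}=\langle x,y\rangle\in\OF$. Hence this change also lies in $C\OF$.

Thus $h(0,\epsilon,0)g$ is admissible, with the same value of $\omega_p$. It lies in $\DD$ by Lemma \ref{supportlemma}, and it is not in $\DD^\circ$ because $x_{32}$ is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{birchlemma}]
Put $\Psi(\xi,R)=\int_{\p^{-3j}}\varphi(h(\xi,t)\iota(R))\,dt$ and $\Psi_0(\xi_1,\xi_2)=\Psi(\xi,\tau)$. By \eqref{heiseq},
\begin{equation}\label{psieq}
\Psi(\kappa\xi,\kappa R\kappa')=\chi_p(\det\kappa)\Psi(\xi,R)\qquad\text{for }\kappa,\kappa'\in\GL(2,\OF).
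\end{equation}
In particular, for $a,b\in\OF^\times$ and $s\in C^2\OF$,
\begin{equation}\label{psizeroeq}
\Psi_0(b\xi_1,a\xi_2)=\chi_p(ab)\Psi_0(\xi_1,\xi_2),\qquad\Psi_0(\xi_1,\xi_2+s\xi_1)=\Psi_0(\xi_1,\xi_2).
\end{equation}
Our integral is $\int\Psi(\xi,\sm{1}{w}{}{1})\psi(-\xi_2-w)\,d\xi\,dw$. Replace $(\xi_1,w)$ by $(b\xi_1,bw)$ and average over $b\in\OF^\times$. By \eqref{psieq} and \eqref{gausseq}, only $w\in C^{-1}\OF^\times$ contributes. For such $w$, the identity
$$
\begin{bmatrix}1&w\\&1\end{bmatrix}=\begin{bmatrix}1&\\w^{-1}&1\end{bmatrix}\begin{bmatrix}w&\\&w^{-1}\end{bmatrix}\begin{bmatrix}w^{-1}&1\\-1&\end{bmatrix}
$$
gives $\Psi(\xi,\sm{1}{w}{}{1})=\Psi_0(\xi_1,\xi_2-\xi_1/w)$. If $\xi_1\notin C^{-2}\OF$, then by \eqref{psizeroeq} this is invariant under translation of $\xi_2$ by $\p^{-1}$, and the integral over $\xi_2$ vanishes. For the remaining $\xi_1$ we may translate $\xi_2$ by $\xi_1/w\in\p^{-j}$. The integral becomes
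$$
\int_{C^{-1}\OF^\times}\int_{C^{-2}\OF}\int_{\p^{-j}}\Psi_0(\xi_1,\xi_2)\,\psi(-\xi_2-\xi_1/w-w)\,d\xi_2\,d\xi_1\,dw.
$$
By \eqref{psizeroeq} and \eqref{gausseq}, only $\xi_2\in C^{-1}\OF^\times$ and $\xi_1\in C^{-2}\OF^\times$ contribute. The three integrations give in turn the factors $\bar\gs$, $p^c\chi_p(Cw)\bar\gs$ and $\bar\gs$. The result is
$$
p^c\,\bar\gs^{\,3}\int_{\p^{-3j}}\varphi(z(t)g_{1,1})\,dt.
$$

The range $t\in M^{-1}\OF$ contributes $p^m\varphi(g_{1,1})$ to the last integral. We show that the integrand vanishes for the other $t$. Put $\delta=(Mt)^{-1}\in\p$ and $D=\diag(\delta,1,\delta^{-1},1)$. Then $z(t)=\bar z(1/t)\,\sigma_MD\,\bar z(1/t)$. For $s\in M\OF$ we have
$$
g_{1,1}^{-1}\bar z(s)g_{1,1}=1+s\cdot{}^t(0,-C^{-1},1,-C^{-2})\,(1,-C^{-2},0,C^{-1})\in K_N.
$$
Hence $\varphi(z(t)g_{1,1})=\varphi(Dg_{1,1})$. Since $\chi$ is primitive, there is a unit $a=1+C\epsilon$ with $\epsilon\in\p^{-1}$ and $\chi_p(a)=-1$. By \eqref{heiseq},
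$$
Dg_{a,1}=h(0,\delta\epsilon,\delta^2\epsilon C^{-2})\,Dg_{1,1},
$$
and the first factor on the right lies in $K_M$. So $\varphi(Dg_{a,1})=\varphi(Dg_{1,1})$. On the other hand, $Dg_{a,1}$ is the conjugate of $Dg_{1,1}$ by $\iota(\diag(1,a))$, so $\varphi(Dg_{a,1})=-\varphi(Dg_{1,1})$. Thus $\varphi(Dg_{1,1})=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tracelemma}]
The group $K_M\cap\GL(4,\OF)$ is contained in $K_p(p^{m'})$. By Lemma 3.3.1 of \cite{RS}, its cosets in $K_M$ are represented by the $p^m$ elements $z(r/M)$ with $r\in\OF/\p^m$ and the $p^{m-1}$ elements $\sigma_Mz(r/M)$ with $r\in\p/\p^m$. Translation by an element of the first kind does not change $\Wh(v')$. Let $\kappa$ be of the second kind, and let $\epsilon\in\p^{-1}$. In terms of matrix units,
$$
\kappa^{-1}h(0,\epsilon,0)\kappa=1-\epsilon M(E_{32}+E_{41})+\epsilon r(E_{12}-E_{43}).
$$
This lies in $K_p(p^{m'})$ because $m'<m$. So $\pi(\kappa)v'$ is fixed by $h(0,\p^{-1},0)$ and is killed by $\Wh$. Averaging over all the cosets gives the lemma.
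\end{proof}

\begin{proof}[Proof of Lemma \ref{obstructionlemma}]
Let $\mathrm{pr}$ be the projection onto $W_2$ along $W_1$, and put $\mathcal B(X,Y)=\langle g^{-1}\mathrm{pr}\,gX,Y\rangle$. Both $\mathcal B$ and $\langle\ ,\ \rangle-\mathcal B$ are alternating forms of rank two.

Let $\mathcal L$ be a Lagrangian plane on which $\mathcal B$ vanishes. Then $g\mathcal L$ is the sum of a line in $W_1$ and a line in $W_2$. So $g\mathcal L=\kappa\mathcal L_0$ for some $\kappa\in K_p(M')$, where $\mathcal L_0=\Q_pe_1+\Q_pe_2$. The group $\mathbf P(\Q_p)$ stabilizes $\mathcal L_0$, so the hypothesis gives $\mathcal L\in K_N\mathcal L_0$. Since $\langle e_2,e_4\rangle=1$, it follows that
\begin{equation}\label{lageq}
\langle\mathcal L\cap\Lambda,\Lambda\rangle=\OF.
\end{equation}

By the theory of elementary divisors, there are bases $f_1,f_2$ of $\Lambda\cap W_1$ and $f_3,f_4$ of $\Lambda\cap W_2$ such that
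$$
\langle f_1,f_2\rangle=N,\qquad\langle f_3,f_4\rangle=1,\qquad\mathcal B(f_1,f_4)=\mathcal B(f_2,f_3)=0,
$$
and such that $\delta_1=\mathcal B(f_1,f_3)$ and $\delta_2=\mathcal B(f_2,f_4)$ satisfy $\val_p(\delta_1)\leq\val_p(\delta_2)$. Put $b=\mathcal B(f_3,f_4)$ and $b'=\mathcal B(f_1,f_2)$. The Pfaffians of our two forms of rank two vanish, so $b'b=\delta_1\delta_2=(N-b')(1-b)$. Hence
$$
b'=N(1-b),\qquad\delta_1\delta_2=Nb(1-b).
$$

For $s\in\p$ let $X=f_1+pf_3$ and $Y=f_2+sf_3-p^{-1}Nf_4$. These vectors span a Lagrangian plane, and they form a basis of its intersection with $\Lambda$. Because $p^2\mid N$, both pair with $\Lambda$ into $\p$. So \eqref{lageq} fails for this plane, and therefore
$$
0\neq\mathcal B(X,Y)=N(1-2b)+s\delta_1\qquad\text{for all }s\in\p.
$$
This means that $\val_p(\delta_1)\geq n+\val_p(1-2b)$. If $b\notin\OF$, we would get
$$
n+2\val_p(b)=\val_p(\delta_1\delta_2)\geq2\val_p(\delta_1)\geq2n+2\val_p(b),
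$$
which is false. Thus $b\in\OF$ and $\delta_1,\delta_2,b'\in N\OF$.

It follows that $\mathcal B(\Lambda,\Lambda^*)\subset\OF$, so $\mathrm{pr}$ preserves $g\Lambda$. That is, $g\Lambda=L_1\oplus L_2$ with $L_i\subset W_i$. Choose bases of $\OF e_1+M'\OF e_3$ and $\OF e_2+\OF e_4$ adapted to $L_1$ and $L_2$, respectively. For $t\in\OF^\times$, the element acting by $\diag(t,1)$ in both bases lies in $K_p(M')$, stabilizes $g\Lambda$, and has multiplier $t$.
\end{proof}

\end{document}
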